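\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{MainThm}{Main Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NN}{\mathcal N}
\newcommand{\EN}{\mathcal E}
\newcommand{\UU}{\mathcal U}
\newcommand{\PP}{\mathcal P}
\newcommand{\VV}{\mathbf V}
\newcommand{\EE}{\mathbf E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\oo}{\mathrm o}
\newcommand{\te}{\mathrm t}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
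\newcommand{\scal}[2]{\langle #1,#2\rangle}

\title[Homogenization on networks: nonconvexity and optimal rates]{Homogenization of Hamilton--Jacobi equations on networks: nonconvex Hamiltonians, nilpotent symmetries and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B27, 35R02, 35F21, 35R03, 49L25}
\keywords{homogenization, Hamilton--Jacobi equations, periodic networks, junction conditions, rate of convergence, Carnot groups}

\begin{document}

\begin{abstract}
We prove homogenization of time-dependent Hamilton--Jacobi equations on networks that are periodic under a virtually nilpotent group. The Hamiltonians are only continuous and coercive, and the vertices carry general monotone junction conditions. The limit equation is posed on a Carnot group. For Abelian groups and Lipschitz initial data we determine the optimal rate of convergence. It is $O(\eps)$, uniformly in space and time, for convex Hamiltonians, and $O(\eps^{1/3})$ on bounded time intervals for Hamiltonians that are locally Lipschitz in the momentum. The second rate cannot be improved even for quasiconvex Hamiltonians and a one-dimensional limit space. We also obtain the optimal rate for every other concave modulus of continuity. These results extend and quantify a theorem of Pozza, Siconolfi and Sorrentino.
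\end{abstract}

\maketitle

\section{Introduction}

The theory of Hamilton--Jacobi equations on networks has grown along two lines. One treats convex or quasiconvex Hamiltonians and describes the vertices through flux limiters \cite{IM,Si,Po}. The other gives up convexity and imposes Kirchhoff or more general junction conditions \cite{LS,Mo,FM}. Both are presented in the monograph \cite{BC}.

A \emph{network} $\NN$ is a connected union of arcs $\ga:[0,1]\to\NN$ that meet only at their endpoints, the \emph{vertices}. It is \emph{periodic} when a group $G$ acts freely on it with a finite quotient, the \emph{base graph}. On such a network we consider
\[
\partial_tu_\eps+H\Big(x,\frac1\eps\,\partial_xu_\eps\Big)=0 .
\]
Pozza, Siconolfi and Sorrentino \cite{PSS} proved that $u_\eps$ converges, as $\eps\to0$, to the solution of an effective equation in a Euclidean space. They assume that the Hamiltonians are strictly convex, superlinear and $C^1$ in the momentum, that the flux limiter is the maximal one, and that $\NN$ is the maximal Abelian cover of its base graph. Their convergence is locally uniform and comes without a rate. They leave aside other flux limiters, other Abelian covers, and non-Abelian groups; see Remark~1.1 and the last remark of Section~2 in \cite{PSS}.

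The purpose of this paper is to remove all these restrictions and, for Abelian $G$, to find the optimal rate. The result is stated in Subsection~\ref{secmain}. Its features are the following.

\begin{itemize}
\item \emph{Hamiltonians:} they are continuous and coercive, and are unrelated on different edges of the base graph.

\item \emph{Junction conditions:} we allow general monotone conditions. They include every periodic flux limiter and the Kirchhoff condition.

\item \emph{Limit space:} $G$ may be any virtually nilpotent group, and the limit space is the associated Carnot group. By Gromov's theorem this covers every infinite periodic network of polynomial growth.

\item \emph{Rate:} let $G=\Z^b$, let the initial datum be Lipschitz, and let $\om$ be the modulus of continuity of $H$ in the momentum. The error at time $t$ is at most
\[
C\inf_{0<r\le1}\Big(t\,\om(r)+\frac{\eps}{r^2}\Big).
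\]
If $H$ is convex, it is at most $C\eps$ at all times. Neither bound can be improved by a factor that tends to zero with $\eps$.
\end{itemize}

We do not obtain a rate when $G$ is not virtually Abelian.

\subsection{Main novelties and strategy}

The proof in \cite{PSS} rests on the Lax--Oleinik formula and on Mather measures, which are not available without convexity. We use three other ingredients.

\begin{itemize}
\item \emph{A local comparison inequality} (Proposition~\ref{local}). It controls the difference between a subsolution and a supersolution by the modulus of $H$ alone. A small bump added on each arc moves all the slopes at a vertex in the same direction, so that only the monotonicity of the junction condition is needed. This inequality gives uniqueness, convergence and the general rate.

\item \emph{A decomposition into circuits.} For convex $H$, the effective Hamiltonian is a supremum of affine functions, each corresponding to a circuit of the base graph run at a fixed energy. By Carath\'eodory's theorem, any macroscopic motion can be followed with at most $b+2$ of them. Each change of circuit has bounded cost, which gives the rate $O(\eps)$.

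\item \emph{A slowly converging ladder.} The Hamiltonians on the two rails have small dips at interlaced momenta. The effective Hamiltonian does not register the dips. The solution still profits from them for a long time, because the two rails can carry slightly different slopes.
\end{itemize}

\subsection{Comparison with previous literature}

On networks, the closest result is \cite{PSS}, whose Main Theorem is a special case of ours (Remark~\ref{remPSS}). Before it, Imbert and Monneau \cite{IM} homogenized quasiconvex flux-limited equations on the cubic lattice, and Camilli and Marchi \cite{CM} obtained a rate for viscous equations on the same lattice. Nilpotent symmetries were treated by Sorrentino \cite{So} for Tonelli Hamiltonians on manifolds. We know of no earlier error estimate for first-order homogenization on periodic networks, and of no homogenization theorem on them without quasiconvexity or with a non-Abelian limit.

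In $\R^n$, periodic homogenization goes back to \cite{LPV,Ev}. Capuzzo-Dolcetta and Ishii \cite{CDI} proved the rate $O(\eps^{1/3})$. Tran and Yu \cite{TY} proved $O(\eps)$ in the convex case, by means of Burago's curve-cutting lemma \cite{Bu}. Our two upper bounds are the network counterparts of these results. We do not need the cutting lemma, since the base graph has finitely many circuits.

The optimality of the nonconvex Euclidean rate was studied in a recent work that we know through the account in \cite[Section~1.1]{LWZ}, where it is reference~[21]. For Lipschitz Hamiltonians it gives the sharp rate $\eps^{1/2}$ when $n=1$, and lower bounds of order $\eps^{1/3}|\log\eps|^{-4/3}$ when $n=2$ and $\eps^{1/3}$ when $n\ge3$. On networks we find that the exponent $1/3$ is optimal already for a one-dimensional limit space and for quasiconvex Hamiltonians.

We borrow several techniques. The study of one-sided slopes at a vertex, after regularization in time, is due to Lions and Souganidis \cite{LS}; see also \cite{Mo,BC}. The reduction of a junction condition to a flux limiter is due to Imbert and Monneau \cite{IM}. The description of critical values by circuits comes from Siconolfi and Sorrentino \cite{SS}. We prove the versions that we need. We also use Perron's method \cite{Is}, perturbed test functions \cite{Ev} and half-relaxed limits \cite{BP}.

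\subsection{Organization of the article}

Section~\ref{setting} describes the setting and states the results. Section~\ref{evolution} proves well-posedness. Section~\ref{effective} constructs the effective Hamiltonian, and Section~\ref{convex} reduces the convex case to the base graph. The Main Theorem is proved in Section~\ref{epilogue}. Two technical proofs concerning the vertices are postponed to Section~\ref{proofs}. Appendix~\ref{examples} contains the examples that show optimality.

\section*{Some notations and terminology}

A test function $\vp$ is a \emph{supertangent} (resp.\ \emph{subtangent}) to $u$ at a point if $u-\vp$ has a local maximum (resp.\ minimum) there. A \emph{modulus} is a continuous nondecreasing function on $[0,\infty)$ that vanishes at $0$. A real function $u(x,t)$ is \emph{of class $\UU$} if it is uniformly continuous in $t$, uniformly with respect to $x$. The letter $C$ denotes constants that may change from line to line. Elementary facts about viscosity solutions in Euclidean open sets can be found in \cite[Chapter~II]{BCD}.

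\section{Periodic networks and main theorem}\label{setting}

\subsection{Periodic networks}

Let $\Gamma=(\VV,\EE)$ be a connected graph. An oriented edge $e$ has origin $\oo(e)$, end $\te(e)$ and reverse $-e\ne e$. Let $G$ be a nontrivial, finitely generated, torsion-free nilpotent group that acts freely on $\Gamma$ with finite quotient $\Gamma_0=(\VV_0,\EE_0)$. After choosing a lift of each vertex of $\Gamma_0$, we can write
\[
\VV=G\times\VV_0,\qquad \EE=G\times\EE_0 .
\]
The edge $(k,e)$ goes from $(k,\oo(e))$ to $(k\,\theta(e),\te(e))$, where $\theta:\EE_0\to G$ satisfies $\theta(-e)=\theta(e)^{-1}$.

The \emph{periodic network} $\NN$ is obtained by realizing each edge as an arc $\ga:[0,1]\to\NN$ of length one, with reversed arc $\tilde\ga(s)=\ga(1-s)$. We write $d$ for the path distance and $\EN_z$ for the finite set of arcs with $\ga(0)=z$. No embedding in a Euclidean space is needed.

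\begin{Remark}
Suppose that some group acts freely, with finite quotient, on an infinite connected graph of polynomial growth. By \cite{Gr} the group is virtually nilpotent, so it has a torsion-free nilpotent subgroup $G$ of finite index. The setting above applies to $G$.
\end{Remark}

\subsection{The limit space}

We recall a classical construction; see \cite[Chapter~II]{Ra} and \cite{Pa,Br}. By Mal'cev's theorem, $G$ is a discrete cocompact subgroup of a simply connected nilpotent Lie group. We identify this group with its Lie algebra $\fg$, so that the product $h\cdot h'$ is given by the Baker--Campbell--Hausdorff formula. Write $\fg=V_1\oplus\dots\oplus V_n$, where $V_j\oplus\dots\oplus V_n$ is the $j$-th term of the lower central series. Let $\delta_\eps$ act on $V_j$ as multiplication by $\eps^j$. The product
\[
h\cdot_\eps h':=\delta_\eps\big(\delta_\eps^{-1}h\cdot\delta_\eps^{-1}h'\big)
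\]
is polynomial in $(\eps,h,h')$. Its value at $\eps=0$ is a group law $*$ for which the $\delta_\eps$ are automorphisms. The Carnot group $(\fg,*)$ is our limit space.

We fix a scalar product on $\fg$ and identify $V_1$ with $\R^b$. The projection $P:\fg\to V_1$ is a homomorphism to $(\R^b,+)$, and $P(G)$ spans $\R^b$. The \emph{horizontal gradient} $X\psi(h)\in\R^b$ is defined by
\[
\scal{X\psi(h)}{q}=\frac{d}{dr}\Big|_{r=0}\psi\big(h*(rq)\big)\qquad\text{for }q\in V_1 .
\]
On the arc $\ga=(k,e)$ we set
\[
\pi(\ga(s)):=k\cdot(s\,\theta(e)),\qquad \pi_\eps:=\delta_\eps\circ\pi,\qquad\bar\pi:=P\circ\pi .
\]
The map $\pi:\NN\to\fg$ is continuous, proper and equivariant. Since $G$ is cocompact, every $h\in\fg$ is the limit of some family $\pi_\eps(x_\eps)$ as $\eps\to0$. The map $\bar\pi$ is affine on arcs and $\Theta$-Lipschitz, where $\Theta:=\max_e|P\theta(e)|$.

When $G=\Z^b$ all this reduces to $\fg=\R^b$, $\bar\pi=\pi$, $\pi_\eps=\eps\pi$, and $X$ is the usual gradient. In this case, by connectedness and periodicity,
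\begin{equation}\label{qi}
d(x,y)\le C\big(1+|\pi(x)-\pi(y)|\big).
\end{equation}

\begin{Definition}
Functions $g_\eps$ on $\NN$ \emph{converge locally uniformly} to $g:\fg\to\R$ if $g_{\eps_j}(x_j)\to g(h)$ whenever $\eps_j\to0$ and $\pi_{\eps_j}(x_j)\to h$. For functions of $(x,t)$ we use the same definition, with $t_j\to t\ge0$.
\end{Definition}

\subsection{Hamiltonians, junction conditions and solutions}

A \emph{Hamiltonian} is a family of functions $H_\ga:[0,1]\times\R\to\R$ such that:
\begin{itemize}
\item[\bf(H1)] $H_\ga$ is continuous and $H_{\tilde\ga}(s,\rho)=H_\ga(1-s,-\rho)$;
\item[\bf(H2)] $H_\ga(s,\rho)\to+\infty$ as $|\rho|\to\infty$, uniformly in $s$.
\end{itemize}
A \emph{junction condition} is a family of functions $F_z:\R\times\R^{\EN_z}\to\R$, indexed by the vertices, such that:
\begin{itemize}
\item[\bf(F1)] $F_z(\tau,\rho)$ is continuous, nondecreasing in $\tau$ and nonincreasing in each $\rho_\ga$;
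\item[\bf(F2)] $F_z(\tau+\eta,\rho-\eta\mathbf 1)>F_z(\tau,\rho)$ for $\eta>0$, where $\mathbf 1=(1,\dots,1)$;
\item[\bf(F3)] $F_z\le0$ at some point.
\end{itemize}
Both families are assumed to be $G$-invariant, and we write $H_e$ for $H_{(k,e)}$. The basic examples are the flux limiter $F_z=\tau-c_z$ and the Kirchhoff condition $F_z=-\sum_\ga\rho_\ga$. We set
\[
\om_R(r):=\max\big\{|H_\ga(s,\rho)-H_\ga(s,\rho')|\ :\ |\rho|,|\rho'|\le R,\ |\rho-\rho'|\le r\big\},
\]
where the maximum is also over $\ga$ and $s$. This is a subadditive modulus.

A \emph{test function} is a continuous function $\vp(x,t)$ that is $C^1$ in $(s,t)$ on each closed arc. Its \emph{slopes} are the derivatives $\partial_s\vp(\ga(s),t)$. At a vertex $z$, we write $\partial_\ga\vp$ for the slope at $s=0$ along $\ga\in\EN_z$.

\begin{Definition}\label{defsol}
A continuous function $u$ on $\NN\times[0,\infty)$ is a \emph{subsolution} of
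\begin{equation}\label{HJ}\tag{HJ}
\partial_tu+H(x,\partial_xu)=0
\end{equation}
if every supertangent $\vp$ at a point $(x,t)$ with $t>0$ satisfies the following.
\begin{itemize}
\item[\bf(i)] If $x=\ga(s)$ with $0<s<1$, then $\vp_t+H_\ga(s,\partial_s\vp)\le0$.
\item[\bf(ii)] If $x$ is a vertex $z$, then at least one of the numbers
\[
F_z\big(\vp_t,(\partial_\ga\vp)_{\ga\in\EN_z}\big),\qquad \vp_t+H_\ga(0,\partial_\ga\vp)\quad(\ga\in\EN_z)
\]
is $\le0$.
\end{itemize}
\emph{Supersolutions} are defined with subtangents and with $\ge0$ in place of $\le0$. A \emph{solution} is a function of class $\UU$ that is both. We say that $u_\eps$ solves
\begin{equation}\label{HJe}\tag{HJ$^\eps$}
\partial_tu_\eps+H\big(x,\eps^{-1}\partial_xu_\eps\big)=0,\qquad u_\eps(\cdot,0)=g_\eps,
\end{equation}
if it has the initial datum $g_\eps$ and $U_\eps(x,t):=\eps^{-1}u_\eps(x,\eps t)$ solves \eqref{HJ}.
\end{Definition}

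By Theorem~\ref{exist}, problem \eqref{HJe} has exactly one solution for each uniformly continuous $g_\eps$.

\subsection{Statement of the Main Theorem}\label{secmain}

\begin{MainThm}
Let $\NN$ be a periodic network, and let $H$ and $F$ satisfy {\bf(H1)--(H2)} and {\bf(F1)--(F3)}. There is a continuous and coercive function $\bar H:\R^b\to\R$ such that the solutions $u_\eps$ of \eqref{HJe} have the following properties.
\begin{itemize}
\item[\bf(i)] Suppose that $g_\eps$ converges locally uniformly to $g$ and that, for some modulus $\varpi$,
\begin{equation}\label{equi}
|g_\eps(x)-g_\eps(y)|\le\varpi\big(\eps\,d(x,y)+\eps\big).
\end{equation}
Then $u_\eps$ converges locally uniformly to the unique continuous viscosity solution $u$ of class $\UU$ of
\begin{equation}\label{HJlim}\tag{HJ$^{\rm lim}$}
\partial_tu+\bar H(Xu)=0\quad\text{in }\fg\times(0,\infty),\qquad u(\cdot,0)=g .
\end{equation}

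\item[\bf(ii)] Let $G=\Z^b$, let $g$ be $L$-Lipschitz, let $u$ solve \eqref{HJlim}, and set $\Delta_\eps:=\sup_\NN|g_\eps-g\circ\pi_\eps|$. There are constants $C$ and $R$, depending only on $\NN$, $H$, $F$ and $L$, such that for all $x\in\NN$, $t\ge0$ and $\eps>0$
\[
|u_\eps(x,t)-u(\pi_\eps(x),t)|\le\Delta_\eps+C\inf_{0<r\le1}\Big(t\,\om_R(r)+\frac\eps{r^2}\Big).
\]

\item[\bf(iii)] If, in the setting of {\bf(ii)}, every $H_\ga(s,\cdot)$ is convex, then for all $x\in\NN$, $t\ge0$ and $\eps>0$
\[
|u_\eps(x,t)-u(\pi_\eps(x),t)|\le\Delta_\eps+C\eps .
\]
In this case $\bar H$ is the convex function $\alpha$ given by \eqref{alpha}.
\end{itemize}
\end{MainThm}

If $\om_R(r)\le Cr^\nu$ with $0<\nu\le1$, the last term in {\bf(ii)} is at most $C(\eps+\eps^{\nu/(2+\nu)}t^{2/(2+\nu)})$. For $\nu=1$ this is $C(\eps+\eps^{1/3}t^{2/3})$.

\begin{Theorem}[Optimality]\label{sharp}
Take $g_\eps=g\circ\pi_\eps$ and set
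\[
\mathrm{Err}(\eps):=\sup_{x\in\NN}|u_\eps(x,1)-u(\pi_\eps(x),1)| .
\]
\begin{itemize}
\item[\bf(a)] There are data satisfying all the hypotheses of \cite{PSS}, with $g=0$, such that $\mathrm{Err}(\eps)\ge\eps/64$ for all $\eps\le1$.
\item[\bf(b)] Let $\om\not\equiv0$ be a concave modulus, and let $\eta(\eps)>0$ tend to $0$ as $\eps\to0$. On the ladder network, for which $G=\Z$, there are $H$, $F$ and a Lipschitz function $g$ such that $\om_R(r)\le r+\om(r)$ for all $R$ and $r$, and
\[
\limsup_{\eps\to0}\ \frac{\mathrm{Err}(\eps)}{\eta(\eps)\,\inf_{0<r\le1}\big(\om(r)+\eps/r^2\big)}=+\infty .
\]
\item[\bf(c)] When $\om(r)=r$, the Hamiltonians in {\bf(b)} can be taken Lipschitz and quasiconvex, with the maximal flux limiter as junction condition. For these data $\mathrm{Err}(\eps)$ is not $O(\eta(\eps)\,\eps^{1/3})$.
\end{itemize}
\end{Theorem}

\begin{Remark}\label{remPSS}
In \cite{PSS,Si}, a solution with flux limiter $c_z$ is a uniformly continuous viscosity solution on the arcs with two properties at each vertex. First, supertangents to $u(z,\cdot)$ have derivative at most $c_z$. Second, if a subtangent to $u(z,\cdot)$ has derivative less than $c_z$, then on some incident arc the supersolution inequality holds up to the vertex. These properties imply Definition~\ref{defsol}\,{\bf(ii)} and its counterpart for supersolutions, with $F_z=\tau-c_z$. The maximal flux limiter is $\hat c_z=-\max_{\ga\in\EN_z}\max_s\min_\rho H_\ga(s,\rho)$.

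The arcs in \cite{PSS} have bounded Euclidean length, so the initial data considered there satisfy \eqref{equi}. Hence {\bf(i)} contains the convergence statement of \cite{PSS}. Under the hypotheses of that paper, $\bar H$ is convex by {\bf(iii)} and superlinear by \eqref{coer}.
\end{Remark}

\section{Time-dependent equations with general junction conditions}\label{evolution}

\subsection{Comparison results}

By the usual arguments, subsolutions and supersolutions are stable under locally uniform limits, and a continuous supremum of subsolutions is a subsolution. Let $R_M$ be the supremum of the numbers $|\rho|$ such that $H_\ga(s,\rho)\le M$ for some $\ga$ and $s$, with $R_M=0$ if there are none.

\begin{Lemma}\label{apriori}
If $u$ is a subsolution, then $u+t\min H$ is nonincreasing in $t$. If moreover $u+Mt$ is nondecreasing in $t$, then $u$ is $R_M$-Lipschitz in $x$. Both statements also hold locally.
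\end{Lemma}

\begin{proof}
On each open arc we have $u_t\le-\min H$ in the viscosity sense, and in the second case also $|\partial_su|\le R_M$. This gives the assertions on open arcs. They extend to the vertices by continuity.
\end{proof}

Define the \emph{bump function} $m$ on $\NN$ by $m(\ga(s)):=s(1-s)$. Its slopes lie in $[-1,1]$, and $\partial_\ga m=1$ at every vertex.

\begin{Proposition}[Local comparison]\label{local}
Let $u$ be a subsolution and $v$ a supersolution, one of which is $R$-Lipschitz in $x$. Let $0<\kappa\le1/2$ and let $\vp$ be a test function. Suppose that
\[
u-v-\vp+\kappa m
\]
has a local maximum at $(x_0,t_0)$, with $t_0>0$, and that the slopes of $\vp$ at this point are less than $\kappa$ in absolute value. Then
\[
\vp_t(x_0,t_0)\le\om_{R+1}(2\kappa).
\]
\end{Proposition}

The proof is in Subsection~\ref{prooflocal}.

\begin{Theorem}[Comparison]\label{compare}
Let $u$ be a subsolution and $v$ a supersolution on $\NN\times[0,T]$, both of class $\UU$. If $u\le v$ at $t=0$, then $u\le v$.
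\end{Theorem}

\begin{proof}
The function $u-v$ is bounded above, because $u$ and $v$ are of class $\UU$. Assume first that $u$ is $R$-Lipschitz in $x$. Let $\zeta$ be affine on arcs and equal, at the vertices, to the distance from a fixed vertex. Set $\vp:=\eta/(T-t)+\kappa\zeta/2$. Suppose that $u>v$ somewhere. Then, for some $\eta>0$ and all small $\kappa$, the function $u-v-\vp+\kappa m$ attains its maximum at a time in $(0,T)$. Proposition~\ref{local} gives $\eta/T^2\le\om_{R+1}(2\kappa)$, which is false for small $\kappa$.

In general, consider $u^j(x,t):=\max_{t'\in[0,T]}\big(u(x,t')-j(t-t')^2\big)$. Since $u$ is of class $\UU$, these functions converge uniformly to $u$, and $u^j$ is a subsolution for $t\in(r_j,T-r_j)$ with $r_j\to0$. It is Lipschitz in $t$, hence in $x$ by Lemma~\ref{apriori}. We apply the first case on $[r_j,T-r_j]$ and let $j\to\infty$.
\end{proof}

In particular, any two solutions satisfy
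\begin{equation}\label{contract}
\sup|u-v|\le\sup|u(\cdot,0)-v(\cdot,0)| .
\end{equation}

\subsection{Existence of solutions}

\begin{Theorem}\label{exist}
For every uniformly continuous $g$ on $\NN$, equation \eqref{HJ} has a unique solution with initial datum $g$. If $g$ is $L$-Lipschitz, the solution is Lipschitz, with a constant that depends only on $\NN$, $H$, $F$ and $L$.
\end{Theorem}

\begin{proof}
A uniformly continuous function on $\NN$ is a uniform limit of Lipschitz functions. By \eqref{contract} we may therefore assume that $g$ is $L$-Lipschitz.

By {\bf(F1)} and {\bf(F3)} there is $\Lambda\ge L$ such that $F_z(\tau,\rho)\le0$ whenever $\tau\le-\Lambda$ and all $\rho_\ga\ge\Lambda$. Choose $M\ge\Lambda$ such that $H_\ga(s,\rho)\le M$ for $|\rho|\le\Lambda$. Then $g-Mt$ is a subsolution. Indeed, a supertangent at a vertex has $\partial_\ga\vp\ge-L$ for all $\ga$, so either one of these slopes lies in $[-\Lambda,\Lambda]$ or all of them exceed $\Lambda$.

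Let $\mathcal S$ be the set of subsolutions $w$ such that $w(\cdot,0)=g$ and $w+(M+1)t$ is nondecreasing in $t$. By Lemma~\ref{apriori} this set is equi-Lipschitz, so $u:=\sup\mathcal S$ belongs to it.

For $r>0$, consider the function equal to $g-Mt$ for $t\le r$ and to $u(\cdot,t-r)-Mr$ for $t\ge r$. It belongs to $\mathcal S$, because at $t=r$ a supertangent has $\vp_t\le-M$ and the verification above applies. Hence $u(\cdot,t+r)\ge u(\cdot,t)-Mr$, and every subtangent to $u$ has $\vp_t\ge-M$.

Suppose that a subtangent $\vp$ violates the supersolution condition at $(x_0,t_0)$, and normalize it so that $\vp=u$ there. Near this point,
\[
\tilde\vp:=\vp+\eta-d(x,x_0)^2-(t-t_0)^2
\]
is a subsolution with $\tilde\vp_t>-M-1$. At a vertex this follows from {\bf(F1)}, since a supertangent to $\tilde\vp$ has the same time derivative and slopes that are at least as large. For small $\eta>0$, replacing $u$ by $\max\{u,\tilde\vp\}$ near $(x_0,t_0)$ gives a larger element of $\mathcal S$. This is impossible, so $u$ is a solution.
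\end{proof}

\section{The effective Hamiltonian and the limit equation}\label{effective}

For $p\in\R^b$, let $W_p$ be the solution of \eqref{HJ} with initial datum $\scal p{\bar\pi}$.

\begin{Proposition}\label{cell}
There is a unique function $\bar H:\R^b\to\R$ such that, for every $L$,
\begin{equation}\label{plane}
|W_p(x,t)-\scal p{\bar\pi(x)}+t\bar H(p)|\le C(L)\qquad\text{for }|p|\le L,\ x\in\NN,\ t\ge0 .
\end{equation}
It is continuous and coercive.
\end{Proposition}

\begin{proof}
By uniqueness, $W_p-\scal p{\bar\pi}$ is $G$-invariant. Let $M^+(t)$ and $M^-(t)$ be its maximum and minimum in $x$. By Theorem~\ref{exist}, $M^+-M^-\le C(L)$. By comparison, $M^+$ is subadditive and $M^-$ is superadditive. Fekete's lemma shows that $M^\pm(t)/t$ have a common limit $-\bar H(p)$, and that $M^-(t)\le-t\bar H(p)\le M^+(t)$. This gives \eqref{plane}.

To prove continuity, let $\vartheta(t):=\sqrt{1+(t-T)^2}$, $\eta>0$ and $\Theta|p-p'|<\kappa\le1/2$. Set
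\[
\vp:=\scal{p-p'}{\bar\pi}+t\big(\bar H(p')-\bar H(p)\big)+\eta\,\vartheta(t).
\]
The function $W_p-W_{p'}-\vp+\kappa m$ is $G$-invariant. By \eqref{plane}, for large $T$ it attains its maximum at a positive time. Proposition~\ref{local} gives $\bar H(p')-\bar H(p)\le\eta+\om_{R+1}(2\kappa)$, where $R$ is locally uniform in $p$. Hence $\bar H$ is continuous.

To prove coercivity, set $w(x):=\max_{t\ge0}\big(W_p(x,t)+t\bar H(p)-\vartheta(t)\big)$. For large $T$ the maximum is attained at positive times, so $H_\ga(s,\partial_sw)\le\bar H(p)+1$ in the viscosity sense on open arcs. Moreover $w(kx)-w(x)=\scal p{Pk}$ for $k\in G$. Since $P(G)$ spans $\R^b$, we obtain
\begin{equation}\label{coer}
|p|\le C\,R_{\bar H(p)+1},
\end{equation}
so the sublevel sets of $\bar H$ are bounded.
\end{proof}

The comparison principle for the limit equation is of a standard kind. We include the proof because we need it in the class $\UU$.

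\begin{Lemma}\label{limcomp}
Let $u$ be an upper semicontinuous subsolution and $v$ a lower semicontinuous supersolution of $\partial_tu+\bar H(Xu)=0$, both of class $\UU$ on $\fg\times[0,\infty)$. If $u\le v$ at $t=0$, then $u\le v$.
\end{Lemma}

\begin{proof}
We work on $[0,T]$. As in Theorem~\ref{compare}, $u-v$ is bounded above and we may assume that $u$ is Lipschitz in $t$. By coercivity, the horizontal gradients of all supertangents to $u$ then lie in a fixed ball.

Let $\zeta(h):=(1+\sum_j|h_j|^{N/j})^{1/N}$, where $h_j$ is the component of $h$ in $V_j$ and each $N/j$ is an even positive integer. This function is smooth and proper, and $X\zeta$ is bounded by homogeneity. Suppose that $u>v$ somewhere. For some $\eta>0$ and all small $\kappa>0$, the function $u-v-\eta/(T-t)-\kappa\zeta$ has a maximum at a point $(h_0,t_0)$ with $0<t_0<T$. We make it strict by subtracting $|h-h_0|^2+(t-t_0)^2$. Then we double the variables in a compact neighbourhood of $(h_0,t_0)$, with the penalty
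\[
j\,|h*(h')^{-1}|^2+j\,(t-t')^2 .
\]
The penalty is unchanged when $h$ and $h'$ are multiplied on the right by the same element. Its horizontal gradients in $h$ and $h'$ are therefore opposite, say $p_j$ and $-p_j$ at a maximum point. Subtracting the two viscosity inequalities gives, as $j\to\infty$,
\[
\eta/T^2\le\bar H(p_j)-\bar H\big(p_j+\kappa X\zeta(h_0)+o(1)\big)+o(1).
\]
The second argument of $\bar H$ lies in the fixed ball. For small $\kappa$ this contradicts the continuity of $\bar H$.
\end{proof}

\section{Convex Hamiltonians: reduction to the base graph}\label{convex}

In this section $G=\Z^b$ and every $H_\ga(s,\cdot)$ is convex.

\subsection{Subsolutions and circuits}

For $e\in\EE_0$ set $a_e:=\max_s\min_\rho H_e(s,\rho)$, and
\[
\si_e(s,a):=\max\{\rho: H_e(s,\rho)\le a\},\qquad \si(e,a):=\int_0^1\si_e(s,a)\,ds .
\]
The first quantity is defined for $a\ge\min_\rho H_e(s,\rho)$ and the second for $a\ge a_e$. As functions of $a$, both are continuous, concave and strictly increasing, and tend to $+\infty$. Note that
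\begin{equation}\label{sublevel}
\{\rho:H_e(s,\rho)\le a\}=[-\si_{-e}(1-s,a),\ \si_e(s,a)] .
\end{equation}
We write $\si_\ga$ for $\si_e$ when $\ga=(k,e)$. At a vertex $z$, consider the function
\[
a\longmapsto F_z\big(-a,(\si_\ga(0,a))_{\ga\in\EN_z}\big),\qquad a\ge\max_{\ga\in\EN_z}\min_\rho H_\ga(0,\rho).
\]
It is continuous and nonincreasing, and it is nonpositive for large $a$. Let $A_z$ be the smallest $a$ in its domain at which it is nonpositive. The next lemma is a form of the reduction to flux limiters in \cite{IM}. Its proof is in Subsection~\ref{proofflux}.

\begin{Lemma}\label{flux}
A Lipschitz function $u$ is a subsolution if and only if $u_t+H_\ga(s,\partial_su)\le0$ almost everywhere on each arc and $u(z,t)+A_zt$ is nonincreasing in $t$ for each vertex $z$.
\end{Lemma}

It follows that the minimum of two Lipschitz subsolutions is a subsolution. By stability, so is the infimum of an equi-Lipschitz family of subsolutions, when it is finite. The almost everywhere inequality and continuity also show that, for all $s\in[0,1]$,
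\begin{equation}\label{wait}
t\longmapsto u(\ga(s),t)+t\min_\rho H_\ga(s,\rho)\quad\text{is nonincreasing.}
\end{equation}

A \emph{circuit} is a closed path in $\Gamma_0$ that repeats no vertex other than its endpoint. There are finitely many circuits, and every closed path splits into circuits. For a circuit $\xi$, let $\theta(\xi)$ and $\si(\xi,a)$ be the sums of $\theta(e)$ and $\si(e,a)$ over its edges. Set $a_*:=\max\{\max_ea_e,\max_zA_z\}$ and
\begin{equation}\label{alpha}
\alpha(p):=\min\big\{a\ge a_*\ :\ \scal p{\theta(\xi)}\le\si(\xi,a)\text{ for every circuit }\xi\big\}.
\end{equation}

\begin{Remark}
For a flux limiter $c_z\le\hat c_z$ we have $A_z=-c_z$. Thus $\alpha=\max\{\hat\alpha,-\min_zc_z\}$, where $\hat\alpha$ corresponds to the maximal flux limiter. Changing the flux limiter only truncates the effective Hamiltonian from below.
\end{Remark}

\begin{Lemma}\label{subcor}
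For $|p|\le L$ there are equi-Lipschitz functions $w_p$ on $\NN$ such that $w_p-\alpha(p)t$ is a subsolution and $|w_p-\scal p\pi|\le C(L)$.
\end{Lemma}

\begin{proof}
Let $a=\alpha(p)$, and give each $e\in\EE_0$ the weight $\si(e,a)-\scal p{\theta(e)}$. Every closed path has nonnegative weight. Hence the least weight $v(y)$ of a path from a fixed vertex to $y\in\VV_0$ is finite. Set $w_p(k,y):=\scal pk+v(y)$.

The increment of $w_p$ along the edge $(k,e)$ lies in $[-\si(-e,a),\si(e,a)]$. We can therefore extend $w_p$ to this arc with slope $\la\,\si_e(s,a)-(1-\la)\,\si_{-e}(1-s,a)$, for a suitable constant $\la\in[0,1]$ independent of $k$. By \eqref{sublevel} and Lemma~\ref{flux}, $w_p-at$ is a subsolution and $w_p$ is $R_a$-Lipschitz. Finally, $\alpha$ is locally bounded, and $w_p-\scal p\pi$ is periodic and vanishes at the fixed vertex.
\end{proof}

\subsection{Motion along circuits}

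For $a>a_*$, let $T(e,a)>0$ and $T(\xi,a)>0$ be the right derivatives of $\si(e,\cdot)$ and $\si(\xi,\cdot)$ at $a$. They are the travel times at energy $a$. The next inequality corresponds to the formula for the minimal action on an arc in \cite{Da} and \cite[Section~5.1]{PSS}.

\begin{Lemma}\label{arc}
If $u$ is a Lipschitz subsolution, $\ga=(k,e)$, $a>a_*$ and $t\ge0$, then
\[
u\big(\ga(1),t+T(e,a)\big)-u(\ga(0),t)\le\si(e,a)-a\,T(e,a).
\]
\end{Lemma}

\begin{proof}
Let $\la(s)$ be the right derivative of $\si_e(s,\cdot)$ at $a$. It is positive and measurable. By concavity it is at most $(\si_e(s,a)-\si_e(s,a_*))/(a-a_*)$, so it is bounded, and $\int_0^1\la=T(e,a)$. Almost everywhere on the arc,
\[
\partial_su\le\si_e(s,-u_t)\le\si_e(s,a)+\la(s)(-u_t-a).
\]
The map $(s,t)\mapsto(s,t+\int_0^s\la)$ is bi-Lipschitz. Hence, for almost every $t$, the derivative of $s\mapsto u(\ga(s),t+\int_0^s\la)$ is almost everywhere at most $\si_e(s,a)-a\la(s)$. We integrate in $s$ and use continuity in $t$.
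\end{proof}

Let $\PP\subset\R^b\times\R$ consist of the pair $(0,-a_*)$ and of the pairs
\[
(q,\ell)=\Big(\frac{\theta(\xi)}{T(\xi,a)},\ \frac{\si(\xi,a)}{T(\xi,a)}-a\Big),\qquad\xi\text{ a circuit},\ a>a_* .
\]
Here $q$ is a mean velocity and $\ell$ is a cost per unit time.

\begin{Lemma}\label{dual}
We have $\alpha(p)=\sup_{(q,\ell)\in\PP}\big(\scal pq-\ell\big)$. In particular, $\alpha$ is convex.
\end{Lemma}

\begin{proof}
Both sides are at least $a_*$. Let $c\ge a_*$. The supremum is at most $c$ if and only if
\[
\scal p{\theta(\xi)}\le\si(\xi,a)+T(\xi,a)(c-a)\qquad\text{for all $\xi$ and all $a>a_*$.}
\]
The infimum in $a$ of the right-hand side is $\si(\xi,c)$. Indeed, concavity gives one inequality, and letting $a\downarrow c$ gives the other. The condition is thus equivalent to $\alpha(p)\le c$.
\end{proof}

\begin{Proposition}\label{motion}
Let $U$ be a $K$-Lipschitz subsolution. Fix $y_0\in\VV_0$ and set $\hat U(h,t):=U((\lfloor h\rfloor,y_0),t)$ for $h\in\R^b$. There is $C=C(\NN,H,F,K)$ such that
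\begin{equation}\label{move}
\hat U(h+\tau q,t+\tau)\le\hat U(h,t)+\tau\ell+C
\end{equation}
for all $h\in\R^b$, all $t,\tau\ge0$ and all $(q,\ell)$ in the convex hull of $\PP$.
\end{Proposition}

\begin{proof}
By \eqref{qi},
\begin{equation}\label{hat}
|\hat U(h,t)-U(x,t)|\le C\big(1+|h-\pi(x)|\big).
\end{equation}
By Lemma~\ref{flux} and \eqref{wait}, there is a $G$-orbit of points at which $U+a_*t$ is nonincreasing in $t$. Together with \eqref{hat}, this proves \eqref{move} for the pair $(0,-a_*)$.

Next let $(q,\ell)$ correspond to $(\xi,a)$. Put $T=T(\xi,a)$ and write $\tau=jT+\tau'$, with $j$ an integer and $0\le\tau'<T$. We apply Lemma~\ref{arc} along a lift of $\xi$, run $j$ times and starting within bounded distance of $(\lfloor h\rfloor,y_0)$. For the remaining time $\tau'$ we use the case already proved. Since $|\tau'q|\le|\theta(\xi)|$, we get
\[
\hat U(h+\tau q,t+\tau)-\hat U(h,t)\le jT\ell-a_*\tau'+C=\tau\ell-\tau'(\ell+a_*)+C .
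\]
The period $T$ need not be bounded as $a\downarrow a_*$. However, concavity gives
\[
T(\ell+a_*)=\si(\xi,a)+T(a_*-a)\ge\si(\xi,a_*),
\]
so that $-\tau'(\ell+a_*)\le|\si(\xi,a_*)|$. Thus \eqref{move} holds on $\PP$ with a uniform constant.

By Carath\'eodory's theorem, a point of the convex hull is a convex combination of at most $b+2$ points of $\PP$. We split $\tau$ in the same proportions and add the resulting inequalities.
\end{proof}

\section{Epilogue: proof of the Main Theorem}\label{epilogue}

\subsection{Convergence}

\begin{proof}[Proof of {\bf(i)}]
\textbf{Step 1.} Given $\eta>0$, choose $r>0$ with $\varpi(2r)\le\eta$, and let $\eps\le r$. Cutting a geodesic into pieces of length at most $r/\eps$, we deduce from \eqref{equi} that
\[
|g_\eps(x)-g_\eps(y)|\le\eta+(\eta/r)\,\eps\,d(x,y).
\]
So $g_\eps$ is within $\eta$ of the $(\eps\eta/r)$-Lipschitz function $\inf_y\big(g_\eps(y)+(\eta/r)\eps\,d(\cdot,y)\big)$. Theorem~\ref{exist} and \eqref{contract} give
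\[
|u_\eps(x,t)-u_\eps(x,t')|\le2\eta+K_\eta|t-t'|,
\]
with $K_\eta$ independent of $\eps$ and $x$. Let $u^*(h,t)$ and $u_*(h,t)$ be the upper and lower limits of $u_\eps(x,t')$ as $\eps\to0$ and $(\pi_\eps(x),t')\to(h,t)$. By the last estimate they are finite, of class $\UU$, and equal to $g$ at $t=0$. They are upper and lower semicontinuous, respectively.

\smallskip
\textbf{Step 2.} Let $\psi$ be smooth, and let $u^*-\psi$ have a strict local maximum at $(h_0,t_0)$ with $t_0>0$. Put $p:=X\psi(h_0,t_0)$, fix $\kappa\in(0,1/2]$, and set
\[
\vp_\eps(x,t):=\eps^{-1}\psi(\pi_\eps(x),\eps t)-\scal p{\bar\pi(x)}+t\bar H(p).
\]
By \eqref{plane}, uniformly in $(x,t)$,
\[
\eps\,\big(U_\eps-W_p-\vp_\eps+\kappa m\big)(x,t/\eps)=u_\eps(x,t)-\psi(\pi_\eps(x),t)+O(\eps).
\]
Since $\pi_\eps$ is proper, along a sequence $\eps\to0$ the left-hand side has local maxima at points $(x_\eps,t_\eps)$ with $(\pi_\eps(x_\eps),t_\eps)\to(h_0,t_0)$. On an arc $\ga=(k,e)$ we have
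\[
\pi_\eps(\ga(s+r))=\pi_\eps(\ga(s))\cdot_\eps\big(r\,\delta_\eps\theta(e)\big),\qquad\delta_\eps\theta(e)=\eps P\theta(e)+O(\eps^2).
\]
The product $\cdot_\eps$ is polynomial in $\eps$ and equals $*$ at $\eps=0$. So the slopes of $\vp_\eps$ at $(x_\eps,t_\eps/\eps)$ have the form
\[
\scal{X\psi(\pi_\eps(x_\eps),t_\eps)-p}{P\theta(e)}+O(\eps),
\]
and they tend to zero. We apply Proposition~\ref{local}, with $R$ the Lipschitz constant of $W_p$, and let $\eps\to0$. This gives $\psi_t(h_0,t_0)+\bar H(p)\le\om_{R+1}(2\kappa)$. As $\kappa$ is arbitrary, $u^*$ is a subsolution of \eqref{HJlim}. The same argument, applied to $W_p-U_\eps+\vp_\eps+\kappa m$, shows that $u_*$ is a supersolution.

\smallskip
\textbf{Step 3.} By Lemma~\ref{limcomp}, $u^*\le u_*$. Hence $u:=u^*=u_*$ is a continuous solution of class $\UU$, and $u_\eps$ converges to it locally uniformly. The same lemma gives uniqueness.
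\end{proof}

\subsection{The rate for general Hamiltonians}

From now on $G=\Z^b$ and $g$ is $L$-Lipschitz. The solution $u$ of \eqref{HJlim} exists by {\bf(i)}, applied to the data $g\circ\pi_\eps$. By Lemma~\ref{limcomp} and translation invariance, it is $L$-Lipschitz in $h$ and $(\max_{|p|\le L}|\bar H|)$-Lipschitz in $t$.

By \eqref{contract} we may assume that $g_\eps=g\circ\pi_\eps$. The rescaling $u\mapsto\eps^{-1}u(\eps\,\cdot,\eps\,\cdot)$ preserves both the limit equation and $L$. It is therefore enough to prove {\bf(ii)} and {\bf(iii)} for $\eps=1$.

Let $U$ be the solution of \eqref{HJ} with datum $g\circ\pi$. Choose $K=K(\NN,H,F,L)$ larger than the constant $C(L+1)$ of \eqref{plane} and than the Lipschitz constants of $U$, $u$ and $W_p$ for $|p|\le L+1$. By coercivity we can also require that $\om:=\om_{K+1}$ satisfies $\om(1)>0$. Subadditivity then gives $r\le C\om(r)$ for $0<r\le1$.

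\begin{Lemma}\label{consist}
There are $C_1>0$ and $r_0\in(0,1]$ with the following property. Let $r\le r_0$, and let $\psi\in C^2(\R^b\times\R)$ satisfy $\|D^2\psi\|\le r^2$. Suppose that $U(x,t)-\psi(\pi(x),t)$ has a global maximum at $(\hat x,\hat t)$, that $\hat t>C_1/r$, and that $p:=D_h\psi(\pi(\hat x),\hat t)$ satisfies $|p|\le L+1$. Then
\[
\psi_t(\pi(\hat x),\hat t)+\bar H(p)\le C_1\om(r).
\]
At a global minimum, the same quantity is at least $-C_1\om(r)$.
\end{Lemma}

\begin{proof}
Let $B:=\sqrt{2K+2}$ and $\kappa:=4B\Theta r$. We take $r_0$ so small that $\kappa\le1/2$. Set
\[
Q(h,t):=|h-\pi(\hat x)|^2+(t-\hat t)^2,\qquad\chi(h,t):=\psi(h,t)-\scal ph+t\bar H(p)+r^2Q(h,t).
\]
By \eqref{plane}, the function $U-W_p-\chi(\pi,\cdot)+\kappa m$ differs by at most $K+1$ from $U-\psi(\pi,\cdot)-r^2Q(\pi,\cdot)$. It therefore attains its maximum at a point where $Q\le B^2/r^2$. If $C_1\ge B$, this point has positive time. At this point,
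\[
|D_h\chi|\le3Br,\qquad|\chi_t-\psi_t(\pi(\hat x),\hat t)-\bar H(p)|\le3Br .
\]
Proposition~\ref{local} gives
\[
\psi_t(\pi(\hat x),\hat t)+\bar H(p)\le3Br+\om(8B\Theta r)\le C_1\om(r)
\]
for a suitable $C_1$. For a minimum, we change the sign of $r^2Q$ in $\chi$ and consider $W_p-U+\chi(\pi,\cdot)+\kappa m$.
\end{proof}

\begin{proof}[Proof of {\bf(ii)}]
Fix $r\le r_0$, $T>0$ and $\eta\in(0,1)$. For $x\in\NN$, $h\in\R^b$, $t\ge0$ and $0\le t'<T$, set
\begin{align*}
\Phi:={}&U(x,t)-u(h,t')-\frac{r^2}2\big(|\pi(x)-h|^2+(t-t')^2\big)\\
&-2C_1\om(r)\,t'-\eta\sqrt{1+|h|^2}-\frac\eta{T-t'} .
\end{align*}
The initial conditions give
\begin{equation}\label{rough}
U(x,t)-u(h,t')\le L|\pi(x)-h|+K(t+t').
\end{equation}
Hence $\Phi$ attains its maximum at some $(\hat x,\hat t,\hat h,\hat t')$. Put $p:=r^2(\pi(\hat x)-\hat h)$ and $\tau:=r^2(\hat t-\hat t')$. The Lipschitz bounds give $|p|\le L+\eta$ and $|\tau|\le2K$.

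Suppose that $\hat t'>0$ and $\hat t>C_1/r$. The supersolution property of $u$ and Lemma~\ref{consist} give, for some $q$ with $|q|\le1$,
\[
\tau+\bar H(p-\eta q)\ge2C_1\om(r),\qquad\tau+\bar H(p)\le C_1\om(r).
\]
For small $\eta$ this contradicts the continuity of $\bar H$. So $\hat t'=0$ or $\hat t\le C_1/r$. In both cases $\hat t+\hat t'\le C/r^2$, and \eqref{rough} yields $\max\Phi\le C/r^2$. We evaluate $\Phi$ at $h=\pi(x)$, $t'=t$, and let $\eta\to0$. Since $T$ is arbitrary,
\[
U(x,t)-u(\pi(x),t)\le2C_1\om(r)\,t+C/r^2\qquad\text{for all $x$ and $t$.}
\]
The opposite bound follows in the same way, with $u(h,t')-U(x,t)$ in $\Phi$ and the second part of Lemma~\ref{consist}. For $r\in(r_0,1]$ the estimate follows from the one for $r_0$, after enlarging $C$.
\end{proof}

\subsection{The rate for convex Hamiltonians}

\begin{proof}[Proof of {\bf(iii)}]
Let $\beta:\R^b\to\R\cup\{+\infty\}$ be the convex conjugate of $\alpha$. For $t>0$ set
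\[
V(h,t):=\inf_{q}\big(g(h-tq)+t\beta(q)\big),
\]
and let $V(\cdot,0):=g$. We claim that
\begin{equation}\label{bounded}
|U(x,t)-V(\pi(x),t)|\le C\qquad\text{for all $x$ and $t$.}
\end{equation}

By Proposition~\ref{motion} and \eqref{hat},
\[
U(x,t)\le g(\pi(x)-tq)+t\ell+C
\]
for all $(q,\ell)$ in the convex hull of $\PP$. By Lemma~\ref{dual}, the epigraph of $\beta$ is the closed convex hull of $\PP+(\{0\}\times[0,\infty))$. Since $g$ is continuous, the inequality holds on this epigraph. Hence $U(x,t)\le V(\pi(x),t)+C$.

For the lower bound, take the functions $w_p$ of Lemma~\ref{subcor} and set
\[
S(x,t):=\inf_{y\in\R^b}\Big(g(y)+\sup_{|p|\le L}\big(w_p(x)-\scal py-t\alpha(p)\big)\Big).
\]
Since $\alpha$ is finite and convex, Fenchel duality gives, for $t>0$,
\[
\sup_{|p|\le L}\big(\scal p{h-y}-t\alpha(p)\big)=\inf_q\big(t\beta(q)+L|h-tq-y|\big).
\]
As $g$ is $L$-Lipschitz, we deduce that $|S(x,t)-V(\pi(x),t)|\le C$, and this also holds at $t=0$. The function $S$ is obtained from equi-Lipschitz subsolutions by a supremum and an infimum, so it is a subsolution. Theorem~\ref{compare} gives $U\ge S-C$, which proves \eqref{bounded}.

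For $g=\scal p\cdot$ we have $V=\scal ph-t\alpha(p)$. So \eqref{bounded} and \eqref{plane} give $\bar H=\alpha$. For general $g$, the formula for $V$ commutes with the rescaling, and \eqref{bounded} becomes $|u_\eps(x,t)-V(\pi_\eps(x),t)|\le C\eps$. By {\bf(i)}, $V=u$.
\end{proof}

\section{Some proofs}\label{proofs}

\subsection{Proof of Proposition~\ref{local}}\label{prooflocal}

We start with an elementary lemma of the kind used in \cite{LS}.

\begin{Lemma}\label{dini}
Let $f$ be continuous on $[0,\delta]$ with $f(0)=0$. Let $\rho\in\R$ lie between the lower and upper limits of $f(s)/s$ as $s\downarrow0$, endpoints included. Then $f$ has subtangents, at points $s_j>0$ tending to $0$, whose slopes tend to $\rho$. The same holds for supertangents.
\end{Lemma}

\begin{proof}
If $\rho$ lies strictly between the two limits, then $f(s)-\rho s$ changes sign infinitely often near $0$, so it has local minima arbitrarily close to $0$. If the limits differ and $\rho$ is one of them, we use a diagonal argument. If both equal $\rho$, then $f(s)-\rho s+(s-r)^2/r$ attains its minimum over $[0,2r]$ at a point $r+o(r)$, as $r\to0$. This gives a subtangent with slope $\rho+o(1)$. For supertangents, we consider $-f$.
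\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
Set $\chi:=\vp-\kappa m+d(x,x_0)^2+(t-t_0)^2$. Then $u-v-\chi$ has a strict local maximum at $(x_0,t_0)$. Near this point the slopes of $\chi$ are less than $2\kappa\le1$ in absolute value. If $x_0$ is a vertex, then moreover $\partial_\ga\chi(x_0,t)<0$ for all $\ga\in\EN_{x_0}$ and all $t$ near $t_0$. We must show that $\chi_t(x_0,t_0)\le\om_{R+1}(2\kappa)$.

\smallskip
\textbf{Step 1: interior points.} Suppose that $x_0$ lies in an open arc $\ga$. Near $(x_0,t_0)$ we maximize
\[
u(s,t)-v(s',t')-\chi(s,t)-j(s-s')^2-j(t-t')^2 .
\]
With $\rho_j:=2j(s_j-s_j')$ at a maximum point, the viscosity inequalities give
\[
\chi_t\le H_\ga(s_j',\rho_j)-H_\ga(s_j,\rho_j+\partial_s\chi).
\]
One of the two momenta lies in $[-R,R]$, and they differ by less than $2\kappa$. We conclude by letting $j\to\infty$.

\smallskip
\textbf{Step 2: regularization at a vertex.} Let $x_0$ be a vertex $z$. For a small $\delta>0$, replace $u$ and $v$ by
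\[
\max_{|t'-t_0|\le\delta}\big(u(x,t')-j(t-t')^2\big)\qquad\text{and}\qquad\min_{|t'-t_0|\le\delta}\big(v(x,t')+j(t-t')^2\big).
\]
On a fixed neighbourhood of $(z,t_0)$ these functions converge uniformly to $u$ and $v$, and for large $j$ they are a subsolution and a supersolution there. The $R$-Lipschitz bound in $x$ is preserved. The first function is Lipschitz in $t$, hence also in $x$ by Lemma~\ref{apriori}.

The new local maximum points converge to $(z,t_0)$. It suffices to prove the inequality at these points, and those in open arcs are covered by Step~1. We may thus assume, near $(z,t_0)$, that $u$ is Lipschitz, and that $u$ and $-v$ are semiconvex in $t$, uniformly in $x$.

\smallskip
\textbf{Step 3: freezing the time.} The sum of the semiconvex functions $u(z,\cdot)$ and $-v(z,\cdot)$ has a supertangent at $t_0$. Hence both are differentiable at $t_0$. Let $\tau_u$ and $\tau_v$ be the time derivatives of $u$ and $v$ at $(z,t_0)$, so that $\tau_u-\tau_v=\chi_t(z,t_0)$.

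If supertangents to $u$ at points $(x_j,t_j)\to(z,t_0)$ have time derivatives $\tau_j$, then $\tau_j\to\tau_u$. Indeed, semiconvexity gives
\[
u(x_j,t)\ge u(x_j,t_j)+\tau_j(t-t_j)-C(t-t_j)^2,
\]
and we can pass to the limit. Moreover, a strict supertangent $\psi$ to $u(\cdot,t_0)$ at a point $x$ produces supertangents $\psi+j(t-t_0)^2$ to $u$ at points that converge to $(x,t_0)$. The analogous statements hold for subtangents to $v$.

For $\ga\in\EN_z$, let $I_\ga$ be the closed interval between the lower and upper limits of $\big(u(\ga(s),t_0)-u(z,t_0)\big)/s$ as $s\downarrow0$. It is bounded. Define $J_\ga\subset[-\infty,+\infty]$ in the same way from $v$. The preceding observations and Lemma~\ref{dini} give two facts.
\begin{itemize}
\item[(a)] We have $\tau_u+H_\ga(0,\cdot)\le0$ on $I_\ga$, and $\tau_v+H_\ga(0,\cdot)\ge0$ on $J_\ga\cap\R$.
\item[(b)] If $\rho_\ga>\max I_\ga$ for all $\ga$, then $(\tau_u,\rho)$ satisfies the subsolution condition at $z$. If $\rho_\ga<\min J_\ga$ for all $\ga$, then $(\tau_v,\rho)$ satisfies the supersolution condition at $z$.
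\end{itemize}
For (b), we take $\psi(\ga(s))=\rho_\ga s$.

\smallskip
\textbf{Step 4: conclusion.} Suppose that $\tau_u-\tau_v>\om_{R+1}(2\kappa)$. Fix $\ga$ and put $q:=\min J_\ga$. The maximum property gives $\min I_\ga\le q+\partial_\ga\chi$.

If $q+\partial_\ga\chi$ belonged to $I_\ga$, then one of $q$ and $q+\partial_\ga\chi$ would lie in $[-R,R]$, and (a) would give
\[
\tau_u-\tau_v\le H_\ga(0,q)-H_\ga(0,q+\partial_\ga\chi)\le\om_{R+1}(2\kappa).
\]
This is excluded. Since $\partial_\ga\chi<0$, it follows that $\max I_\ga<q$. By (a) and the intermediate value theorem, together with coercivity if $q=+\infty$, there is $\rho_\ga$ such that
\[
\max I_\ga<\rho_\ga<\min J_\ga,\qquad H_\ga(0,\rho_\ga)=-\tfrac12(\tau_u+\tau_v).
\]
For small $\eta\in(0,\tau_u-\tau_v)$ and all $\ga\in\EN_z$, we then have $\rho_\ga-\eta>\max I_\ga$ and
\[
\tau_u+H_\ga(0,\rho_\ga-\eta)>0>\tau_v+H_\ga(0,\rho_\ga).
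\]
So (b) forces $F_z(\tau_u,\rho-\eta\mathbf 1)\le0\le F_z(\tau_v,\rho)$. This contradicts {\bf(F1)} and {\bf(F2)}.
\end{proof}

\subsection{Proof of Lemma~\ref{flux}}\label{proofflux}

On open arcs, the almost everywhere inequality and the viscosity inequality are equivalent by convexity. We assume that they hold, and consider a vertex $z$.

Suppose that $u(z,t)+A_zt$ is nonincreasing. Let $\vp$ be a strict supertangent at $(z,t_0)$, with time derivative $-a$ and slopes $\rho_\ga$. Then $a\ge A_z$. We may assume that $H_\ga(0,\rho_\ga)>a$ for all $\ga\in\EN_z$, since otherwise there is nothing to prove. On the arc $\ga$, the function $u-\vp-\eta/s$ has interior local maxima that converge to $(0,t_0)$ as $\eta\to0$. The corresponding slopes $\partial_s\vp-\eta/s^2$ are bounded, because $u$ is Lipschitz. In the limit we find $\rho'\le\rho_\ga$ with $H_\ga(0,\rho')\le a$. By \eqref{sublevel}, $\rho_\ga>\si_\ga(0,a)$. Therefore
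\[
F_z(-a,\rho)\le F_z\big(-a,(\si_\ga(0,a))_\ga\big)\le0 .
\]

Conversely, let $u$ be a subsolution. Let $\psi$ be a strict supertangent to $u(z,\cdot)$ at $t_0>0$, with $\psi(t_0)=u(z,t_0)$ and $\psi'(t_0)=-a$. We must show that $a\ge A_z$. By \eqref{wait}, which uses only the inequality on the arcs, $a\ge\min_\rho H_\ga(0,\rho)$ for all $\ga\in\EN_z$. Choose any $\rho_\ga>\si_\ga(0,a)$. By continuity and coercivity, for small $\delta>0$,
\begin{equation}\label{strict}
\psi'(t)+H_\ga(s,\rho')>0\qquad\text{for }s\le\delta,\ |t-t_0|\le\delta,\ \rho'\ge\rho_\ga .
\end{equation}
Set $\vp(\ga(s),t):=\psi(t)+\rho_\ga s$. Take $\delta'\in(0,\delta]$ so small that $u<\vp$ when $s\le\delta'$ and $|t-t_0|=\delta$. By \eqref{strict}, the function $u-\vp-\eta s/(\delta'-s)$ has no interior maximum in $[0,\delta')\times[t_0-\delta,t_0+\delta]$. It is therefore nonpositive there. Letting $\eta\to0$, we see that $\vp$ is a supertangent to $u$ at $(z,t_0)$. By \eqref{strict} again, the subsolution condition at $z$ reads $F_z(-a,\rho)\le0$. We let $\rho_\ga\downarrow\si_\ga(0,a)$ and obtain $a\ge A_z$. \qed

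\appendix

\section{Construction of slowly converging examples}\label{examples}

We prove Theorem~\ref{sharp}. In both examples $g$ is positively homogeneous of degree one. Hence
\[
u_\eps(x,t)=\eps\,U(x,t/\eps),\qquad u(\eps h,\eps t)=\eps\,u(h,t),
\]
where $U$ solves \eqref{HJ} with datum $g\circ\pi$.

\subsection{Proof of (a)}

The mechanism is the same as in the Euclidean example of \cite{MTY}. Let $\NN$ be the real line with vertices at the integers. Take $H_\ga(s,\rho)=\rho^2-m^2$, where $m=s(1-s)$, with the maximal flux limiter $\hat c_z=0$ and with $g=0$. By \eqref{alpha}, $\bar H(0)=0$, so $u=0$.

The function $w:=\frac14\min\{t,1\}\,m^2$ vanishes at $t=0$ and at the vertices. It satisfies $w_t+(\partial_sw)^2\le m^2/2$ almost everywhere, so it is a subsolution by Lemma~\ref{flux}. Hence $U\ge1/64$ at the midpoints of the arcs for $t\ge1$. \qed

\subsection{Proof of (b) and (c)}

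The \emph{ladder} consists of two copies of $\R$, the \emph{rails}, joined at each integer by a \emph{rung}. The map $\pi$ is the coordinate on the rails and is constant on each rung.

\smallskip
\textbf{Step 1: the data.} Fix disjoint intervals $I_j=[p_j-\ell_j,p_j+\ell_j]\subset[5/4,7/4]$, $j\ge1$, with $\ell_j>0$. Choose $\la_j>0$ such that $\ell_j/\la_j$ is an even integer, and so small that
\begin{equation}\label{choice}
\om(\la_j)\le\frac12,\qquad\la_j^2\le\frac{\ell_j}{36},\qquad\eta(\eps_j)\le\frac{\ell_j}j,\qquad\text{where }\eps_j:=\frac{18\,\la_j^2\,\om(\la_j)}{\ell_j}.
\end{equation}
Then $\eps_j\to0$. Divide each $I_j$ into cells of length $2\la_j$, and assign the cells alternately to rail $1$ and to rail $2$. Let $B_i$ be the union of all the open cells assigned to rail $i$, and set
\[
f_i(\rho):=\tfrac12\,\om\big(\operatorname{dist}(\rho,\R\setminus B_i)\big).
\]
Then $f_1f_2=0$, $0\le f_i\le1/4$ and $|f_i(\rho)-f_i(\rho')|\le\frac12\om(|\rho-\rho'|)$.

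On rail $i$, oriented in the increasing direction, the Hamiltonian is $H_i(\rho):=|\rho|-f_i(\rho)$. On the rungs it is $|\rho|$. We take $g(h):=\max\{h,2h\}$. At a vertex, let $\rho_+$ and $\rho_-$ be the slopes along the two outgoing rail arcs, in the increasing and decreasing directions.

For {\bf(b)} we take $F_z:=-\rho_+-\rho_-$. For {\bf(c)}, where $\om(r)=r$, we take $F_z:=\tau$, which is the maximal flux limiter. In this case $H_i$ is strictly decreasing on $(-\infty,0]$ and has slopes in $[1/2,3/2]$ on $[0,\infty)$, so it is quasiconvex.

\smallskip
\textbf{Step 2: an upper bound for $u$.} Let $p\in[1,2]$, and choose $i$ with $f_i(p)=0$. Define $v_0:=0$ on rail $i$, $v_0:=2s$ on the rungs oriented away from rail $i$, and $v_0:=2+5\min\{s,1-s\}$ on the arcs of the other rail. We check that $v:=p\,\pi-pt+v_0$ is a supersolution.
\begin{itemize}
\item On rail $i$ it solves the equation. On the other open arcs its slopes are at least $2$ in absolute value, and its corners are concave.
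\item At a vertex of the other rail, a subtangent has slope at most $-2$ along the rung. So the inequality of the rung holds.
\item At a vertex of rail $i$, a subtangent has $\rho_+\le p$ and $\rho_-\le-p$. In case {\bf(b)} this gives $F_z\ge0$. In case {\bf(c)} it gives $-p+H_i(-\rho_-)\ge0$, which is the inequality of the backward rail arc.
\end{itemize}
By comparison $W_p\le v$, and \eqref{plane} gives $\bar H(p)\ge p$ on $[1,2]$. Therefore $g(h-t)$ is a supersolution of the limit equation, and
\begin{equation}\label{ubound}
u(h,t)\le g(h-t).
\end{equation}

\textbf{Step 3: a lower bound for $U$.} Fix $j$, write $\la=\la_j$ and $\ell=\ell_j$, and set
\[
\mu:=\frac{\om(\la)}2,\qquad D:=\frac1{9\la^2},\qquad T:=\frac{D\ell}{4\mu}=\frac1{\eps_j}.
\]
Let $Q_i$ be the set of centres of the cells of $I_j$ assigned to rail $i$. We have $f_i=\mu$ on $Q_i$, and every point of $I_j$ is within $3\la$ of $Q_i$. Define
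\[
Z_i(y):=\max_{p\in Q_i}\Big(py-\frac D2(p-p_j)^2\Big),\qquad w_i(h,t):=\max\big\{g(h-t),\ Z_i(h-t)+\mu t\big\}.
\]
The function $w_i$ is a maximum of finitely many affine solutions of the equation on rail $i$, each with time derivative at most $-1$.

If $|y|\le D\ell$, the maximum over all $p\in\R$ in the definition of $Z_i$ is attained at $p_j+y/D\in I_j$. Since $D(3\la)^2/2=1/2$, this gives
\begin{equation}\label{Z}
p_jy+\frac{y^2}{2D}-\frac12\le Z_i(y)\le p_jy+\frac{y^2}{2D}\qquad\text{for }|y|\le D\ell .
\end{equation}
For every $y$ we also have $Z_i(y)\le g(y)-|y|/4$, because $Q_i\subset[5/4,7/4]$. Hence $w_i(\cdot,0)=g$, and $w_1=w_2$ when $|h-t|\ge D\ell$ and $t\le T$. Together with \eqref{Z}, this shows that $|w_1-w_2|\le1/2$ for $t\le T$.

Let $w$ be equal to $w_i$ on rail $i$ and affine in $s$ on each rung. It is a subsolution for $t<T$. Indeed, on a rung its time derivative is at most $-1$ and its slope is at most $1/2$ in absolute value. At a vertex, a supertangent has $\tau\le-1$, and $\rho_++\rho_-\ge0$ because $w_i$ is convex in $h$. So $F_z\le0$ for both junction conditions. By Theorem~\ref{compare}, $U\ge w$ for $t\le T$.

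\smallskip
\textbf{Step 4: conclusion.} Let $x$ be a point of a rail with $\pi(x)=T$. By \eqref{ubound}, \eqref{Z} and \eqref{choice},
\[
U(x,T)-u(T,T)\ge\mu T-\frac12=\frac{\ell}{36\la^2}-\frac12\ge\frac\ell{72\la^2}.
\]
Multiplying by $\eps_j=1/T$, we obtain $\mathrm{Err}(\eps_j)\ge\om(\la_j)/4$. On the other hand, the choice $r=\la_j$ gives
\[
\inf_{0<r\le1}\Big(\om(r)+\frac{\eps_j}{r^2}\Big)\le\om(\la_j)\Big(1+\frac{18}{\ell_j}\Big)\le\frac{19\,\om(\la_j)}{\ell_j}.
\]
By \eqref{choice}, the quotient in {\bf(b)} is at least $j/76$ at $\eps=\eps_j$. When $\om(r)=r$, the infimum is at least $\eps_j^{1/3}$, which gives {\bf(c)}. \qed

\begin{Remark}
The maximal Abelian cover of the base graph of the ladder has $G=\Z^2$ and covers the ladder, and solutions lift under this covering. The same lower bounds therefore hold on a network of the type considered in \cite{PSS}, with the initial datum $g(h_1+h_2)$.
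\end{Remark}

\end{document}
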